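\documentclass{amsart}

\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\def\A{{\mathbb A}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Gt{\widetilde G}
\def\Zt{\widetilde Z}
\def\Hb{\overline H}
\def\gt{\tilde\gamma}
\def\Ad{\operatorname{Ad}}
\def\tr{\operatorname{tr}}
\def\vol{\operatorname{vol}}
\def\mult{\operatorname{mult}}
\def\N{{\mathcal N}}
\def\U{{\mathcal U}}
\def\bs{\backslash}

\title[Half-integral weight on quaternion algebras]
{A Shimura--Waldspurger correspondence for quaternion division algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

\subsection{Main theorem}
Let $F$ be a number field with ring of ad\`eles $\A$, let $D$ be a quaternion division
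algebra over $F$, and let $S$ be the set of places where $D$ ramifies. The group
$G=SL_1(D)$ has a metaplectic double cover $\Gt(\A)$ which splits over $G(F)$
(\cite{PR}, \cite{BD}). We determine the decomposition of the space
$$L^2_{\mathrm{gen}}(G(F)\bs\Gt(\A))$$
of genuine square integrable functions. When $F=\Q$ and $D$ is indefinite, this space
contains the modular forms of half-integral weight on the Shimura curves attached to $D$.

Fix a Hecke character $\omega$ of finite order such that
\begin{equation}\label{parity}
\omega_v(-1)=-1\quad\hbox{if and only if}\quad v\in S .
\end{equation}
Such characters exist. Let $\mathcal A(\omega)$ be the set of irreducible automorphic
representations of $D^\times(\A)$ with central character $\omega$. By \eqref{parity} none
of them is one dimensional. The Jacquet--Langlands correspondence thus identifies
$\mathcal A(\omega)$ with the set of cuspidal representations of $GL_2(\A)$ with central
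character $\omega$ whose components in $S$ are in the discrete series.

To each local component $\pi_v$ we shall attach, by a character identity, a packet
$W(\pi_v)$ of one or two irreducible genuine representations of $\Gt(F_v)$. For $v\notin S$
it is Waldspurger's packet for $\pi_v\otimes\eta_v^{-1}$, where $\eta_v$ is a specified
square root of $\omega_v$. Let $z\in\Gt(\A)$ be the image of $-1\in G(F)$. We shall prove:

\begin{theorem}\label{goal}
There is a multiplicity free decomposition
$$L^2_{\mathrm{gen}}(G(F)\bs\Gt(\A))\simeq
\widehat{\bigoplus_{\pi\in\mathcal A(\omega)}}\ \bigoplus_\sigma\ \sigma ,$$
where $\sigma=\bigotimes_v\sigma_v$ runs over the representations such that
$\sigma_v\in W(\pi_v)$ for all $v$ and $\sigma(z)=1$. The inner sums are the near
equivalence classes.
\end{theorem}

For example, forms of weight $k+\frac12$ on the Shimura curves of discriminant $6$
correspond to the newforms of weight $2k$ and character $\bigl(\frac{12}{\cdot}\bigr)$ that
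are supercuspidal at $2$ and $3$. The character cannot be removed by twisting. As a
consequence there is no Jacquet--Langlands correspondence in half-integral weight: no
representation in Theorem \ref{goal} is nearly equivalent to one in the discrete spectrum
of $Mp_2(\A)$. Another consequence is that these Shimura curves carry no analogue of the
theta series of weight $\frac12$.

For the matrix algebra the correspondence is due to Shimura \cite{Sh}, and the
decomposition of the spectrum to Waldspurger \cite{Wa1}, \cite{Wa2}, whose condition on
root numbers is equivalent to $\sigma(z)=1$. Covers of $GL_2$ were treated by Flicker
\cite{Fl}, and Waldspurger's results have been extended to $Mp_{2n}$ by Gan and Ichino
\cite{GI} and by Li \cite{Li3}. To find such multiplicity formulas for other covers is one
of the problems of the program of Weissman, Gan and Gao \cite{We}, \cite{GG}. We know of no
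earlier solution for an anisotropic semisimple group. Quaternion algebras do occur in
\cite{Wa2} and \cite{Pr}, but on the side of integral weight.

Waldspurger's method rests on the Weil representation, which is not available for $\Gt$.
We compare trace formulas instead. In the split case such a comparison was made by Hiraga
and Ikeda \cite{HI}, and for $Mp_{2n}$ by Li \cite{Li2}; there the transfer factor,
introduced by Adams \cite{Ad}, is again defined by the Weil representation. Our main task
is to construct a substitute at the places in $S$, dyadic ones included, for which a
product formula holds. This is what forces condition \eqref{parity}. At the other places we
use the known local theory of $Mp_2$, recalled in \ref{split}.

\subsection{Organization of the paper}
In Section \ref{covers} we describe the covers and lift commutators of $D^\times$ to them.
These lifts, together with a rank one local system on the nilpotent cone of $D$, give the
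transfer factors in Section \ref{factor}. The local transfer of functions and characters is
studied in Section \ref{loc}. In Section \ref{glob} we compare the trace formulas of $\Gt$
and $D^\times$. The outcome is Theorems \ref{local} and \ref{global}, which contain Theorem
\ref{goal}. We end with the consequences mentioned above.

\section{The covers in question}\label{covers}

In this section $D$ may also be the matrix algebra.

\subsection{Notation}
We write $\bar x$, $\tr x$ and $\nu(x)$ for the conjugate, the reduced trace and the reduced
norm of a quaternion $x$. Let $H=D^\times$ and let $\Hb$ be its quotient by the center. We
put $G_v=G(F_v)$, and similarly for other groups; integral points are defined by a fixed
order of $D$. Absolute values are the normalized ones.

The quadratic Hilbert symbol of $F_v$ is denoted by $(a,b)$. For an \'etale $F_v$-algebra
$E$ we let $(a,b)_E$ be the product of the symbols of its factors. Recall that
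$(a,b)_E=(N_{E/F_v}a,b)$ if $b\in F_v^\times$. For any field $K$ we denote by $\Gamma_K$ its
absolute Galois group and by $\chi_a$ the character of $\Gamma_K$ defined by $\sqrt a$. Over
local and global fields, Galois characters are identified with characters of finite order
by class field theory.

Let $L=SL_5(D)$. By \cite[Theorem 4.7 and \S10]{BD}, the Weyl invariant quadratic form with
value $1$ on the coroots defines central extensions $\widetilde L_v$ of $L_v$ by
$\{\pm1\}$. They come with splittings over $L(\mathcal O_v)$ for almost all $v$, and the
resulting double cover of $L(\A)$ has a canonical splitting over $L(F)$. We use these
splittings without further mention. For $v\notin S$ one gets Matsumoto's double cover of
$SL_{10}(F_v)$.

The covers $\Gt_v$ and $\Gt(\A)$ are defined in the same way. They are obtained from those
of $L$ by restriction, $G$ being embedded as the first diagonal entry. For $v\notin S$, an
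isomorphism $D_v\simeq M_2(F_v)$ identifies $\Gt_v$ with $Mp_2(F_v)$, which is the trivial
cover if $F_v=\C$. A function or a representation is genuine if the kernel of the cover
acts on it by the sign character. We denote by $\gamma$ the image of $\gt\in\Gt_v$.

\subsection{Lifting commutators}
We start with an observation. Let $a\in L_v$ be a diagonal matrix whose $i$-th and fifth
entries are $1$, with $i\le4$. Then
\begin{equation}\label{commute}
\hbox{lifts of $a$ commute with lifts of the copy of $G_v$ in the $i$-th diagonal entry.}
\end{equation}
Indeed $a$ centralizes the group $SL_2(D_v)$ placed in the rows and columns $i$ and $5$, and
the commutator of lifts is a character of this perfect group.

For $x\in H_v$ and $i=2,3,4$, let $d_i(x)$ be the diagonal matrix with first entry $x$,
with $i$-th entry $x^{-1}$, and with other entries $1$. Choose lifts $\tilde a$ of $d_2(x)$
and $\tilde b$ of $d_3(y)$ and put
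$$c(x,y)=c_v(x,y)=\tilde a\,\tilde b\,\tilde a^{-1}\tilde b^{-1}\in\Gt_v .$$
This is a lift of $xyx^{-1}y^{-1}$, continuous in $(x,y)$. Symbols of this kind are due to
Rehmann \cite{Reh}. By \eqref{commute}, $c(x,y)$ is unchanged if the entries $x^{-1}$ and
$y^{-1}$ are replaced by elements with the same reduced norms. If $x,y\in H(F)$, the family
of the $c_v(x,y)$ is a commutator of rational elements, and so
\begin{equation}\label{rational}
(c_v(x,y))_v\ \hbox{ is the image of }\ xyx^{-1}y^{-1}\in G(F)\ \hbox{ in }\ \Gt(\A).
\end{equation}

For $h\in H_v$ let $\Ad(h)$ be the automorphism of $\Gt_v$ induced by any diagonal matrix
in $L_v$ with first entry $h$ and fifth entry $1$. By \eqref{commute} it does not depend on
the matrix. We thus get an action of $H_v$ which extends the inner action of $G_v$. Using
$d_4(h)$ one finds
\begin{equation}\label{adc}
\Ad(h)\,c(x,y)=c(hxh^{-1},hyh^{-1}).
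\end{equation}
Since $G_v$ is the commutator subgroup of $H_v$, the action factors through $\Hb_v$. The
resulting action of $\Hb(\A)$ on $\Gt(\A)$ is such that $\Hb(F)$ preserves $G(F)$.

\begin{lemma}\label{symbol}
Let $E\subset D_v$ be a quadratic \'etale subalgebra. For $\delta,u\in E^\times$ and
$y\in H_v$ one has
$$c(\delta,yu)=(\delta,u)_E\;c(\delta,y).$$
\end{lemma}

\begin{proof}
The element $c(\delta,u)$ is a sign. Hence the identity
$[a,bb']=[a,b]\cdot b[a,b']b^{-1}$ gives $c(\delta,yu)=c(\delta,y)c(\delta,u)$, and we must
show that $c(\delta,u)=(\delta,u)_E$.

If $B\subset M_r(F_v)$ is an \'etale subalgebra of dimension $r$, and $a,b\in B^\times$ have
determinant $1$, the commutator of their lifts to Matsumoto's double cover is $(a,b)_B$
\cite[Proposition 0.1.5]{KP}. Taking $B=E^5$ settles the case $v\notin S$.

Let $v\in S$. After conjugation we may assume that $E=E'_v$ for a quadratic field
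$E'\subset D$. For $\delta,u\in E'^\times$, \eqref{rational} and Hilbert reciprocity show
that the product of the $c_w(\delta,u)(\delta,u)_{E'_w}$ over all places $w$ is $1$. So is
then the product over $S$. By weak approximation and continuity this remains true for
$\delta,u\in\prod_{w\in S}E'^\times_w$. Now take $\delta_w=1$ for $w\ne v$.
\end{proof}

\section{A substitute for the Weil character}\label{factor}

For $\gamma\in G$ put
$$m(\gamma)=2+\tr\gamma\qquad\hbox{and}\qquad\delta_\gamma=\tfrac12(1+\gamma),$$
so that $\nu(\delta_\gamma)=m(\gamma)/4$. Let $G'$ be the open subset where $m\neq0$, and
let $\Gt'_v$ be the inverse image of $G'_v$. For $\gamma\in G'$ one has
$\gamma=\delta_\gamma\bar\delta_\gamma^{-1}$. The map $\gamma\mapsto\delta_\gamma$ is a
bijection, compatible with conjugation, from $G'$ onto the set of classes in $\Hb$ of
elements with nonzero trace. We fix a nontrivial character $\psi$ of $\A/F$.

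\subsection{The split case}
In this subsection $D=M_2(F)$. Let $x(s)$ and $y(s)$ be the canonical lifts to $Mp_2(F_v)$
of the upper and lower unipotent matrices with entry $s$. Consider the Weil representation
on $L^2(F_v)$ in which $x(s)$ is multiplication by $\psi_v(s\xi^2)$. The character of its
even part minus that of its odd part is, up to a constant, the translate of its character
by a lift of $-1$. By \cite[Theorem 2A]{Th} this difference is therefore given on $\Gt'_v$
by
$$|m(\gamma)|^{-1/2}\,\Psi_v(\gt),$$
where $\Psi_v$ is genuine, locally constant and of absolute value $1$. The following
properties are known (cf.\ \cite[\S4]{Li1}); we recall their proof.

\begin{lemma}\label{weil}
One has $\Psi_v(1)=1$, and $\Psi_v(\Ad(h)\gt)=(\det h,m(\gamma))\Psi_v(\gt)$ for
$h\in GL_2(F_v)$. If $(\gt_v)$ is the image in $Mp_2(\A)$ of some $\gamma\in G'(F)$, then
almost all $\Psi_v(\gt_v)$ are $1$ and their product is $1$.
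\end{lemma}

\begin{proof}
Let $\alpha(b)$ be the Weil index of $\psi_v(b\xi^2)$ and put $w(b)=x(b)y(-1/b)x(b)$. The
element $y(-1/b)$ acts by convolution with $|2b|^{1/2}\alpha(b)\psi_v(-b\xi^2)$. Hence
$x(s)w(b)$ has kernel
$$|2b|^{1/2}\alpha(b)\,\psi_v(s\xi^2+2b\xi\xi').$$
For this element $s-2b=-bm$. Integrating the kernel over $\xi'=-\xi$, in the sense of
distributions in $s$, one gets
$$\Psi_v(x(s)w(b))=\alpha(b)\alpha(-bm)=(b,m)\,\alpha(1)\alpha(m)^{-1}.$$
Over $F_v$, as over $F$, every noncentral element of $SL_2$ is conjugate under $SL_2$ to the
image of some $x(s)w(b)$. Conjugation by $\mathrm{diag}(\lambda,1)$ replaces $(s,b)$ by
$(\lambda s,\lambda b)$, whence the transformation rule. The product formula follows from
the reciprocity laws of Hilbert and Weil. Finally $y(-1/b)$ is conjugate to $x(-2b)w(b)$,
where $\Psi_v$ is $1$, and it tends to $1$ when $b\to\infty$.
\end{proof}

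Let $K$ be $F$ or $F_v$, and let $E$ be a quadratic \'etale subalgebra of a quaternion
algebra $B$ over $K$. The letter $j$ will denote an element of $B^\times$ such that
$jxj^{-1}=\bar x$ for $x\in E$. It is unique up to a change $j\mapsto ju$ with
$u\in E^\times$. In $B\otimes_KE$, viewed as a quaternion algebra over the second factor,
let $e\in E\otimes_KE$ be the idempotent of rank one with $(x\otimes1)e=(1\otimes x)e$ for
all $x\in E$. Put
$$n(E,j)=(j\otimes1)\,e .$$
Since conjugation by $j$ exchanges $e$ and $1-e$, this element is nilpotent. It is nonzero
over each factor of $E$, and $n(E,ju)$ is its product with the scalar $u$.

If $w$ is a nonzero vector in the standard symplectic plane over a field, let $n_w$ be the
endomorphism $x\mapsto\langle x,w\rangle w$. Every nonzero nilpotent matrix has the form
$\lambda n_w$, where $\lambda$ is determined up to squares, and
\begin{equation}\label{nw}
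hn_wh^{-1}=(\det h)^{-1}n_{hw}.
\end{equation}

Now let $E$ be any quadratic \'etale $F_v$-algebra, and let $\gamma\in E$ have norm $1$,
with $\gamma\ne-1$. Embed $E$ in $M_2(F_v)$, choose $j$, and write $n(E,j)=\lambda n_w$ with
$\lambda\in E^\times$ and $w\in E^2$. The element $c(\delta_\gamma,j)$ of $Mp_2(F_v)$ lies
over $\gamma$, and we put
$$\kappa_E(\gamma)=\Psi_v\bigl(c(\delta_\gamma,j)\bigr)\,(\delta_\gamma,\lambda)_E .$$

\begin{lemma}\label{kappa}
The function $\kappa_E$ depends neither on $j$ nor on the embedding. It is locally constant
and $\kappa_E(1)=1$. If $E/F$ is a quadratic field and $\gamma\in E$ has norm $1$, with
$\gamma\ne-1$, then almost all $\kappa_{E_v}(\gamma)$ are $1$ and their product is $1$.
\end{lemma}

\begin{proof}
Replacing $j$ by $ju$ multiplies both factors by $(\delta_\gamma,u)_E$, by Lemma
\ref{symbol}. Any two embeddings are conjugate. Conjugation by $h$ multiplies both factors
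by $(\det h,m(\gamma))$, by \eqref{adc}, Lemma \ref{weil} and \eqref{nw}. The second
assertion is clear. For the last one, choose the embedding, $j$ and $\lambda$ globally, and
use \eqref{rational}, Lemma \ref{weil} and Hilbert reciprocity.
\end{proof}

\subsection{Characters attached to nilpotent elements}
From now on $D$ is a division algebra. Let $\N$ be the $F$-variety of nonzero nilpotent
elements of $D$. It has points over a field $K$ exactly when $K$ splits $D$.

\begin{lemma}\label{eta}
There are Hecke characters $\omega$ of finite order satisfying \eqref{parity}. Given one,
we can attach to every field $K\supset F$ and every $n\in\N(K)$ a character $\eta_n$ of
$\Gamma_K$ of finite order, compatibly with extension of fields, so that the following
holds. For each isomorphism $D\otimes K\simeq M_2(K)$ there is a character $\eta$ of
$\Gamma_K$ such that
$$\eta^2=\omega|_{\Gamma_K}\qquad\hbox{and}\qquad
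\eta_{\lambda n_w}=\chi_\lambda\cdot\eta|_{\Gamma_{K'}}$$
for all fields $K'\supset K$, all $\lambda\in K'^\times$ and all nonzero $w\in K'^2$.
\end{lemma}

\begin{proof}
Identify $D\otimes\bar F$ with $M_2(\bar F)$. The map $w\mapsto n_w$ presents $\N_{\bar F}$
as the quotient of the punctured affine plane by $\pm1$. The punctured plane is simply
connected, so the \'etale fundamental group of $\N$ is a central extension
$$1\to\{\pm1\}\to\pi_1(\N)\to\Gamma_F\to1 .$$
Explicitly, the elements over $\tau\in\Gamma_F$ are the two semilinear maps $\pm a\circ\tau$
of $\bar F^2$, with $a\in SL_2(\bar F)$, that induce $1\otimes\tau$ on $D\otimes\bar F$. The
class of the extension in $H^2(\Gamma_F,\pm1)=\mathrm{Br}(F)[2]$ is therefore the class of
$D$.

By Tate's theorem $H^2(\Gamma_F,\Q/\mathbb Z)=0$ \cite[\S6]{Se}. Hence $\pi_1(\N)$ has a
character $\theta$ of finite order with $\theta(-1)=-1$. Its square is a character of
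$\Gamma_F$. For a character $\mu$ of $\Gamma_F$, let $\partial\mu\in H^2(\Gamma_F,\pm1)$ be
the obstruction to extracting a square root of $\mu$. Then $\partial(\theta^2)=[D]$. On the
other hand $\partial\mu$ vanishes at $v$ if and only if $\mu_v(-1)=1$. By the Hasse
principle for the Brauer group, \eqref{parity} thus means that $\partial\omega=[D]$. So
$\theta^2$ satisfies \eqref{parity}, and any other solution differs from it by a square.
Multiplying $\theta$ by a character of $\Gamma_F$, we may assume $\theta^2=\omega$.

Let $\eta_n$ be the pullback of $\theta$ by $n:\operatorname{Spec}K\to\N$. An isomorphism
$D\otimes K\simeq M_2(K)$ defines the covering $w\mapsto n_w$ over $K$, hence a quadratic
character $\theta_0$ of $\pi_1(\N_K)$ with $\theta_0(-1)=-1$. Then $\eta=\theta\theta_0$ is
a character of $\Gamma_K$ with square $\omega$. The fiber over $\lambda n_w$ is
$\{\pm\sqrt\lambda\,w\}$, so the pullback of $\theta_0$ by this point is $\chi_\lambda$.
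\end{proof}

We fix $\omega$ and the $\eta_n$. For $v\notin S$, and a given isomorphism
$D_v\simeq M_2(F_v)$, we write $\eta_v$ for the square root of $\omega_v$ provided by the
lemma. The lemma and \eqref{nw} show that $\eta_{\lambda n}=\chi_\lambda\eta_n$ and
$\eta_{hnh^{-1}}=\chi_{\nu(h)}\eta_n$.

For a pair $(E,j)$ in $D$ or in $D_v$, put
$$\xi_{E,j}=\eta_{n(E,j)},$$
taken factor by factor if $E$ is not a field. In the global case this is a Hecke character
of $E$, whose component over $v$ is the character $\xi_{E_v,j}$ of $E_v^\times$. In the
local case we have
\begin{equation}\label{xi}
\begin{aligned}
\xi_{E,ju}(\delta)&=(\delta,u)_E\,\xi_{E,j}(\delta),\\
\xi_{hEh^{-1},hjh^{-1}}(h\delta h^{-1})&=(\nu(\delta),\nu(h))\,\xi_{E,j}(\delta).
\end{aligned}
\end{equation}
If $v\notin S$ and $n(E,j)=\lambda n_w$, then
\begin{equation}\label{xisplit}
\xi_{E,j}(\delta)=\eta_v(\nu(\delta))\,(\delta,\lambda)_E .
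\end{equation}

Choose the isomorphisms $D_v\simeq M_2(F_v)$ so that almost all of them respect the integral
structures. Then $\eta_v$ is unramified for almost all $v$. To see this, apply
\eqref{xisplit} to a global pair $(E,j)$: at almost all places $E_v/F_v$ and $\xi_{E_v,j}$
are unramified and $\lambda$ can be taken to be a unit.

\subsection{The key construction}

\begin{proposition}\label{delta}
There are genuine locally constant functions $\Delta_v$ on $\Gt'_v$, of absolute value $1$
and with $\Delta_v(1)=1$, which have the following properties.
\begin{enumerate}
\item[(i)] $\Delta_v(\Ad(h)\gt)=(\nu(h),m(\gamma))\,\Delta_v(\gt)$ for $h\in H_v$.
\item[(ii)] $\Delta_v(\gt)=\Psi_v(\gt)\,\eta_v(\nu(\delta_\gamma))^{-1}$ if $v\notin S$.
\item[(iii)] If $(\gt_v)$ is the image in $\Gt(\A)$ of some $\gamma\in G'(F)$, then almost
all $\Delta_v(\gt_v)$ are $1$ and their product is $1$.
\end{enumerate}
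\end{proposition}

\begin{proof}
For $\gamma\in G'_v$ lying in a quadratic \'etale subalgebra $E$, consider the formula
\begin{equation}\label{torus}
\Delta_v\bigl(c(\delta_\gamma,j)\bigr)=\kappa_E(\gamma)\,\xi_{E,j}(\delta_\gamma)^{-1}.
\end{equation}
If $v\notin S$ we define $\Delta_v$ by (ii). Then (i) follows from Lemma \ref{weil}, and
\eqref{torus} follows from \eqref{xisplit} and the definition of $\kappa_E$.

If $v\in S$ we define $\Delta_v$ as the genuine function satisfying \eqref{torus}. This
makes sense. For $\gamma\neq1$ the field $E=F_v[\gamma]$ is unique, and replacing $j$ by
$ju$ multiplies $c(\delta_\gamma,j)$ and $\xi_{E,j}(\delta_\gamma)$ by the same sign, by
Lemma \ref{symbol} and \eqref{xi}. For $\gamma=1$ the formula reads $\Delta_v(1)=1$ for
every $E$. Property (i) follows from \eqref{adc}, \eqref{xi} and Lemma \ref{kappa}.

Let us check local constancy for $v\in S$. Let $\widetilde T_1,\dots,\widetilde T_r$ be the
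inverse images of representatives of the conjugacy classes of maximal tori. By
\eqref{torus}, $\Delta_v$ is locally constant on each $\widetilde T_i\cap\Gt'_v$. The map
$$\coprod_i\Hb_v\times\widetilde T_i\to\Gt_v,\qquad(h,\gt)\mapsto\Ad(h)\gt$$
is a continuous surjection of compact spaces, hence a quotient map over the open set
$\Gt'_v$. By (i) the pullback of $\Delta_v$ is locally constant, so $\Delta_v$ is too.

Property (iii) is trivial for $\gamma=1$. Otherwise let $E=F[\gamma]$ and choose $j\in D$.
By \eqref{rational} we may take $\gt_v=c_v(\delta_\gamma,j)$. The assertion then follows from
\eqref{torus} and Lemma \ref{kappa}, since $\xi_{E,j}$ is a Hecke character.
\end{proof}

Let $\Zt_v$ be the inverse image in $\Gt_v$ of the center of $G_v$, and let $z_v$ be a lift
of $-1$.

\begin{corollary}\label{center}
Let $E\subset D_v$ be a quadratic \'etale subalgebra. For $t\in E^\times$,
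$\gamma\in E\cap G'_v$ and $h\in H_v$ one has
$$\Ad(t)\gt=(\nu(t),m(\gamma))\,\gt\qquad\hbox{and}\qquad\Ad(h)z_v=(\nu(h),-1)\,z_v .$$
In particular $\Zt_v$ is central. It has two genuine characters.
\end{corollary}

\begin{proof}
The first formula follows from (i), since $\Delta_v$ is genuine and does not vanish. Apply
it to $\gt$ and to $z_v\gt$, with $\gamma$ noncentral. We find that $\Ad(t)$ multiplies
$z_v$ by $(\nu(t),4-(\tr\gamma)^2)$. This is $(\nu(t),-1)$, because $(\tr\gamma)^2-4$ is a
square in $E$. The union of the groups $E^\times$ is dense in $H_v$, whence the second
formula.
\end{proof}

\section{A first application: the local transfer}\label{loc}

\subsection{Functions and characters}
The quaternions of trace zero form the Lie algebra of both $G$ and $\Hb$. A rational volume
form on it defines Haar measures on $G_v$ and $\Hb_v$, whose products are the Tamagawa
measures. For $X$ of trace zero, take $\delta=1+X$ and $\gamma=(1+X)(1-X)^{-1}$ as
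coordinates. Then
$$d\delta=|\nu(1+X)|^{-2}dX,\qquad d\gamma=|8|\,|\nu(1+X)|^{-3}dX,\qquad
m(\gamma)=4/\nu(1+X).$$
Thus under the map $\gamma\mapsto\delta_\gamma$ from $G'_v$ to $\Hb_v$ we have
\begin{equation}\label{jac}
d\gamma=|2m(\gamma)|\,d\delta .
\end{equation}

By a test function on $\Gt_v$ we mean a smooth genuine function $f$ with compact support.
It acts in genuine representations by integration over $G_v$. Define a function $f^\flat$
on $H_v$, equal to zero on the elements of trace zero, by
$$f^\flat(a\delta_\gamma)=\omega_v(a)^{-1}\,|2|\,|m(\gamma)|^{1/2}\,\Delta_v(\gt)f(\gt)
\qquad(a\in F_v^\times,\ \gt\in\Gt'_v).$$

\begin{definition}
A transfer of $f$ is a smooth function $\varphi$ on $H_v$, compactly supported modulo the
center and transforming under it by $\omega_v^{-1}$, such that $\varphi(1)=f^\flat(1)$ and
such that $\varphi$ and $f^\flat$ have the same orbital integrals at the regular semisimple
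elements of nonzero trace.
\end{definition}

Let $\U_v$ be the set of irreducible unitary representations of $H_v$ with central character
$\omega_v$, assumed to be infinite dimensional if $v\notin S$. For $\pi\in\U_v$ with
character $\Theta_\pi$, put
$$\Theta^\sharp_\pi(\gt)=|m(\gamma)|^{-1/2}\,\Delta_v(\gt)\,\Theta_\pi(\delta_\gamma).$$
This is a genuine class function, defined almost everywhere on $\Gt_v$. If $\varphi$ is a
transfer of $f$, Weyl's integration formula and \eqref{jac} give
\begin{equation}\label{dual}
\tr\pi(\varphi)=\int_{\Hb_v}f^\flat(\delta)\Theta_\pi(\delta)\,d\delta
=\int_{G_v}f(\gt)\,\Theta^\sharp_\pi(\gt)\,d\gamma .
\end{equation}

For almost all $v$, let $f_v^0$ be the genuine function supported over $G(\mathcal O_v)$ and
equal to $1$ on this subgroup. Let $\varphi_v^0$ be the function supported on
$F_v^\times H(\mathcal O_v)$, equal to $1$ on $H(\mathcal O_v)$, and transforming by
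$\omega_v^{-1}$.

\subsection{The split places}
Let $v\notin S$ and $\pi\in\U_v$. Then $\pi\otimes\eta_v^{-1}$ is a representation of
$PGL_2(F_v)$. By Proposition \ref{delta}(ii), $\Theta_\pi^\sharp$ is the product of its
character with the difference of the two Weil characters. This is the lifting of characters
from $SO_3$ to $Mp_2$ of Adams and Schultz, that is, the endoscopic transfer for the datum
$(1,0)$ of \cite{Li1}. In our notation the known results read as follows.

\begin{theorem}\label{split}
Let $v\notin S$.
\begin{enumerate}
\item[(a)] Every test function has a transfer. For almost all $v$, $\varphi_v^0$ is a
transfer of $f_v^0$.
\item[(b)] For $\pi\in\U_v$ one has $\Theta^\sharp_\pi=\sum_{\sigma\in W(\pi)}\Theta_\sigma$,
where $W(\pi)$ is Waldspurger's packet for $\pi\otimes\eta_v^{-1}$.
\item[(c)] The packets are pairwise disjoint sets of irreducible unitary genuine
representations. If $\pi$ is in the discrete series, $W(\pi)$ consists of two square
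integrable representations with different central characters. Otherwise it consists of one
irreducible principal series representation, with exponent of absolute value less than
$\frac12$; for almost all $v$ it is unramified when $\pi$ is.
\end{enumerate}
\end{theorem}

\begin{proof}
The matching of orbital integrals in (a) is the transfer theorem and the fundamental lemma
of \cite{Li1}; the real case is due to Renard \cite{Ren}. Note that $SL_2(\mathcal O_v)$ and
$PGL_2(\mathcal O_v)$ have the same volume for almost all $v$.

The condition $\varphi(1)=f^\flat(1)$ is clear for $f_v^0$. In general write $f=f_1+f_2$,
where $f_1$ is supported in $\Gt'_v$ and $f_2$ vanishes when $m(\gamma)$ is near $4$. Then
$f_1^\flat$ is a transfer of $f_1$. Since
$m(\gamma)=(\tr\delta_\gamma)^2/\nu(\delta_\gamma)$, a function matching $f_2$ still does so
after multiplication by a smooth function of $(\tr\delta)^2/\nu(\delta)$ that is $0$ at $4$
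and $1$ outside a small neighborhood of $4$.

For principal series, (b) is the formula for induced characters. For discrete series it is
proved in \cite{Ad} over $\R$, and in \cite{Sch} and \cite[Main Theorem]{Luo} over $p$-adic
fields. For (c) see \cite{Wa1} and \cite{Wa2}.
\end{proof}

An even Weil representation has exponent $\frac12$, so it lies in none of these packets.

\subsection{The ramified places}
Let first $v\in S$ be real. Then $\Gt_v=SU(2)\times\{\pm1\}$ and $\omega_v$ is the sign
character. For each $r\ge1$ there is one irreducible genuine representation $\sigma_r$ of
dimension $r$ and one $\pi_r\in\U_v$ of dimension $2r$, and there are no others.

\begin{lemma}\label{real}
One has $\Theta^\sharp_{\pi_r}=\Theta_{\sigma_r}$. The function
$f=\overline\Theta_{\sigma_r}$ has a transfer vanishing on the elements of trace zero.
\end{lemma}

\begin{proof}
By connectedness $\Delta_v=1$ on $SU(2)-\{-1\}$. If $\gamma=e^{it}$ with $|t|<\pi$, then
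$\delta_\gamma=\cos(t/2)e^{it/2}$ and $|m(\gamma)|^{1/2}=2\cos(t/2)$. Since
$\Theta_{\pi_r}(\delta_\gamma)=\sin(rt)/\sin(t/2)$, we find
$\Theta^\sharp_{\pi_r}(\gamma)=\sin(rt)/\sin t$. In the same way $f^\flat=2\Theta_{\pi_r}$,
which is smooth.
\end{proof}

We put $W(\pi_r)=\{\sigma_r\}$. For the rest of this section $v\in S$ is finite.

\begin{lemma}\label{transfer}
Every test function $f$ has a transfer that is a class function and vanishes on the elements
of trace zero.
\end{lemma}

\begin{proof}
Let $\varphi$ be the average of $f^\flat$ under conjugation by the compact group $\Hb_v$. By
Proposition \ref{delta}(i), $\varphi(\delta_\gamma)$ is a nonzero multiple of
\begin{equation}\label{average}
\int_{\Hb_v}(\nu(h),m(\gamma))\,f(\Ad(h^{-1})\gt)\,dh .
\end{equation}
The function $\varphi$ is locally constant where the trace is nonzero. The elements $\delta$
of trace zero are those with $\delta\bar\delta^{-1}=-1$, so it suffices to show that
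\eqref{average} vanishes for $\gt\ne z_v$ near $z_v$. For such $\gt$, compactness and
Corollary \ref{center} give $f(\Ad(h^{-1})\gt)=(\nu(h),-1)f(z_v)$ for all $h$. We are thus
integrating the character $(\nu(h),-m(\gamma))$. Now
$$-m(\gamma)=\frac{(\tr\gamma)^2-4}{2-\tr\gamma}.$$
The denominator is near $4$, hence is a square. The numerator is not a square, since
$F_v[\gamma]$ is a quadratic field. As $\nu$ is surjective, the character is nontrivial.
\end{proof}

We use scalar products for the measures of total mass $1$ on $G_v$ and $\Hb_v$. For a genuine
character $\zeta$ of $\Zt_v$, let
$$\Theta^\zeta_\pi(\gt)=\tfrac12\bigl(\Theta^\sharp_\pi(\gt)
+\zeta(z_v)^{-1}\Theta^\sharp_\pi(z_v\gt)\bigr)$$
be the component of $\Theta_\pi^\sharp$ with central character $\zeta$.

\begin{proposition}\label{ortho}
The functions $\Theta_\pi^\zeta$, for $\pi\in\U_v$ and $\zeta$ as above, extend to locally
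constant functions on $\Gt_v$. They form an orthonormal basis of the space of square
integrable genuine class functions, and
$$\Theta^\zeta_\pi(1)=\frac{\dim\pi}{2\,|2|_v}.$$
\end{proposition}

\begin{proof}
An element of trace zero is conjugate to its opposite and $\omega_v(-1)=-1$, so $\Theta_\pi$
vanishes at such elements. Since $\Theta_\pi$ is locally constant and $\Hb_v$ is compact,
$\Theta_\pi^\sharp$ vanishes near the lifts of $-1$. This gives the first assertion and the
value at $1$.

The map $G_v\to\Hb_v$ preserves measures locally. Its kernel has order $2$ and its cokernel
$F_v^\times/F_v^{\times2}$ has order $4/|2|$. Hence $|2|\vol(\Hb_v)=2\vol(G_v)$, and
\eqref{jac} gives
$$\langle\Theta^\sharp_\pi,\Theta^\sharp_{\pi'}\rangle
=2\,\langle\Theta_\pi,\Theta_{\pi'}\rangle .$$
When $\gt$ is replaced by $\Ad(h)\gt$, the value $\Theta^\sharp_{\pi'}(\gt)$ is multiplied by
$(\nu(h),\tr\gamma+2)$. By Corollary \ref{center}, $\Theta^\sharp_\pi(z_v\gt)$ is multiplied
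by $(\nu(h),\tr\gamma-2)$. For $\gamma$ noncentral these are different characters of $\Hb_v$.
Averaging over $\Hb_v$ shows that the two functions are orthogonal. It follows that the
$\Theta^\zeta_\pi$ are orthonormal.

Let $f$ be a locally constant genuine class function with a central character, and suppose
that $\bar f$ is orthogonal to all $\Theta_\pi^\sharp$. By \eqref{dual} the transfer of Lemma
\ref{transfer} is zero, so \eqref{average} vanishes. Take $\gamma$ noncentral and
$E=F_v[\gamma]$. Using this vanishing for $\gt$ and for $z_v\gt$, and adding the results, we
see that the integral of $(\nu(h),m(\gamma))f(\Ad(h^{-1})\gt)$ over the subgroup defined by
$(\nu(h),(\tr\gamma)^2-4)=1$ is zero. This subgroup is the image of $E^\times G_v$. On it the
integrand is constant and equal to $f(\gt)$, by Corollary \ref{center}. Hence $f=0$.

The same argument applies, for almost all $\gamma$, if $f$ is only square integrable. Indeed
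$f^\flat$ and its average are then square integrable on $\Hb_v$ by \eqref{jac}, and the
average is orthogonal to all $\overline\Theta_\pi$. This proves completeness.
\end{proof}

We shall see by a global argument that each $\Theta^\zeta_\pi$ is an irreducible character.

\section{Second application: the automorphic spectrum}\label{glob}

Let $R$ be the representation of $\Gt(\A)$ on $L^2_{\mathrm{gen}}(G(F)\bs\Gt(\A))$, and let
$R_\omega$ be that of $H(\A)$ on $L^2(H(F)\bs H(\A),\omega)$. The quotients
$[G]=G(F)\bs G(\A)$ and $[\Hb]=\Hb(F)\bs\Hb(\A)$ are compact, of volumes $1$ and $2$. So both
representations are discrete with finite multiplicities. We write $\mult(\sigma)$ for the
multiplicity of $\sigma$ in $R$.

By the Jacquet--Langlands correspondence and strong multiplicity one for $GL_2$, each
$\pi\in\mathcal A(\omega)$ occurs once in $R_\omega$ and is determined by almost all of its
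components. These components lie in the sets $\U_v$.

\subsection{An identity of traces}

\begin{proposition}\label{traces}
Let $f=\bigotimes f_v$ and $\varphi=\bigotimes\varphi_v$, where $\varphi_v$ is a transfer of
$f_v$ for all $v$ and $(f_v,\varphi_v)=(f_v^0,\varphi_v^0)$ for almost all $v$. Assume that
$f(zg)=f(g)$, and that some $\varphi_v$ vanishes on the elements of trace zero. Then
$$\tr R(f)=\tr R_\omega(\varphi).$$
\end{proposition}

\begin{proof}
We first pass from $G$ to its adjoint group by Fourier inversion, a method that goes back to
\cite{LL}. The function
$$K(h)=\sum_{\gamma\in G(F)}f(\Ad(h^{-1})\gamma)$$
is continuous on $[\Hb]$, and $\tr R(f)=\int_{[G]}K(g)\,dg$. The quotient $C$ of $\Hb(\A)$ by
the product of $\Hb(F)$ and the image of $G(\A)$ is a compact abelian group (cf.\
\cite[\S3.3]{LS}). By the Hasse--Schilling norm theorem and weak approximation, $\nu$
identifies it with $\A^\times/F^\times\A^{\times2}$.

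The function $h\mapsto\int_{[G]}K(gh)\,dg$ is defined on $C$. It is invariant under an open
compact subgroup of the finite adelic points of $\Hb$, so it factors through a finite
quotient of $C$. Integration over $[G]$ followed by integration over $C$ gives the invariant
probability measure on $[\Hb]$. Fourier inversion at $h=1$ therefore yields
$$\tr R(f)=\frac12\sum_\chi\int_{[\Hb]}K(h)\chi(\nu(h))\,dh
=\frac12\sum_{\chi}\sum_{\gamma}I(\gamma,\chi).$$
Here $\chi$ runs over the Hecke characters with $\chi^2=1$, and $\gamma$ over the
$\Hb(F)$-classes in $G(F)$, of which finitely many contribute. We have put
$$I(\gamma,\chi)=\int_{\Hb_\gamma(F)\bs\Hb(\A)}f(\Ad(h^{-1})\gamma)\,\chi(\nu(h))\,dh ,$$
where $\Hb_\gamma$ is the stabilizer of $\gamma$.

Let $\gamma$ be noncentral and $E=F[\gamma]$. Replace $h$ by $th$, where $t$ is an id\`ele of
$E$. Corollary \ref{center} shows that $I(\gamma,\chi)=0$ unless $\chi\chi_{m(\gamma)}$ is
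trivial on the norms from $E$. This means that $\chi$ is one of the two distinct characters
$\chi_{\tr\gamma+2}$ and $\chi_{\tr\gamma-2}$. For $\gamma=1$ only $\chi=1$ contributes, and
for $\gamma=-1$ only $\chi=\chi_{-1}$. So the pairs that contribute are
$$(\gamma,\chi_{\tr\gamma+2})\ \hbox{ with }\gamma\ne-1
\qquad\hbox{and}\qquad(\gamma,\chi_{\tr\gamma-2})\ \hbox{ with }\gamma\ne1 .$$
The map $(\gamma,\chi)\mapsto(-\gamma,\chi\chi_{-1})$ exchanges the two families. It
preserves $I(\gamma,\chi)$, by Corollary \ref{center} and the invariance of $f$ under $z$.
Hence
$$\tr R(f)=\sum_{\gamma\ne-1}I(\gamma,\chi_{m(\gamma)}).$$

Put $f^\flat=\bigotimes f_v^\flat$. Proposition \ref{delta}, (i) and (iii), and the product
formula for absolute values give
$$f^\flat(h^{-1}\delta_\gamma h)=\chi_{m(\gamma)}(\nu(h))\,f(\Ad(h^{-1})\gamma).$$
Thus $I(\gamma,\chi_{m(\gamma)})$ is the integral of $f^\flat(h^{-1}\delta_\gamma h)$ over
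$\Hb_\gamma(F)\bs\Hb(\A)$. This is a volume times a product of local orbital integrals, or of
values at $1$ if $\gamma=1$. We may therefore replace $f^\flat$ by $\varphi$. Summing over
$\gamma$ we obtain
$$\tr R(f)=\int_{[\Hb]}\ \sum_{\delta\in\Hb(F),\ \tr\delta\ne0}\varphi(h^{-1}\delta h)\,dh .$$
The condition on $\tr\delta$ can be dropped, by the hypothesis on $\varphi$. The right-hand
side is then $\tr R_\omega(\varphi)$.
\end{proof}

\subsection{Main results}
We shall use linear independence of characters in the form of \cite[Lemma 6.1]{LL}. Let
$\rho_i$ be inequivalent irreducible unitary representations of a locally compact group, all
with the same character on a closed central subgroup. Let $\mathcal B$ be a dense subalgebra,
stable under $f\mapsto f^*$, of the corresponding $L^1$-algebra, and assume that it acts by
Hilbert--Schmidt operators. If $\sum a_i\tr\rho_i(f*f^*)$ converges absolutely to $0$ for all
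$f\in\mathcal B$, then all $a_i$ vanish.

\begin{lemma}\label{pairing}
Let $\sigma=\bigotimes\sigma_v$ be an irreducible unitary genuine representation of $\Gt(\A)$
with $\sigma(z)=1$. There is at most one $\pi\in\mathcal A(\omega)$ with
$\sigma_v\in W(\pi_v)$ for all $v\notin S$. If there is none, then $\mult(\sigma)=0$.
Otherwise
$$\mult(\sigma)=\prod_{v\in S}\langle\Theta^\sharp_{\pi_v},\Theta_{\sigma_v}\rangle .$$
\end{lemma}

\begin{proof}
Uniqueness follows from the disjointness of the packets and strong multiplicity one. Let
$\zeta_v$ be the central character of $\sigma_v$. For $v\in S$ take
$f_v=\vol(G_v)^{-1}\overline\Theta_{\sigma_v}$. For $v\notin S$ take any test functions $f_v$
transforming under $\Zt_v$ by $\zeta_v^{-1}$, almost all equal to $f_v^0$, and let $f^S$ be
their product. By Theorem \ref{split} and Lemmas \ref{real} and \ref{transfer}, Proposition
\ref{traces} applies. Together with \eqref{dual} it gives
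$$\sum_{\rho}\mult(\sigma_S\otimes\rho)\tr\rho(f^S)=\sum_{\pi\in\mathcal A(\omega)}\
\prod_{v\in S}\langle\Theta^\sharp_{\pi_v},\Theta_{\sigma_v}\rangle\
\prod_{v\notin S}\ \sum_{\rho_v\in W(\pi_v)}\tr\rho_v(f_v),$$
where $\sigma_S=\bigotimes_{v\in S}\sigma_v$ and $\rho$ runs over the irreducible
representations of the cover away from $S$. Both series converge absolutely.

Only representations with central characters $\zeta_v$ contribute, and each $W(\pi_v)$
contains at most one of them. So, for given $\pi$, the product over $v\notin S$ is either
identically zero or the trace of $f^S$ in one irreducible unitary representation. Linear
independence of characters concludes the proof.
\end{proof}

We now deduce the local correspondence from the orthogonality relations, as Jacquet and
Langlands did for $D^\times$ in \cite[\S16]{JL}.

\begin{theorem}\label{local}
Let $v\in S$ be finite. For each $\tau\in\U_v$ there are two irreducible genuine
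representations $\sigma$ and $\sigma'$ of $\Gt_v$, with different central characters, such
that
$$\Theta^\sharp_\tau=\Theta_\sigma+\Theta_{\sigma'} .$$
Both have dimension $\dim\tau/(2|2|_v)$. The packets $W(\tau)=\{\sigma,\sigma'\}$ form a
partition of the genuine dual of $\Gt_v$.
\end{theorem}

\begin{proof}
By Proposition \ref{ortho} it suffices to prove that $\Theta_\tau^{\zeta_v}$ is an irreducible
character for each genuine character $\zeta_v$ of $\Zt_v$.

Fix a finite place $w\notin S$ and a supercuspidal $\tau_w\in\U_w$. There is a
$\pi\in\mathcal A(\omega)$ with $\pi_v=\tau$ and $\pi_w=\tau_w$. Indeed, take
$\varphi=\bigotimes\varphi_u$ with $\varphi(1)\ne0$, where $\varphi_v$ and $\varphi_w$ are
coefficients of the contragredients of $\tau$ and $\tau_w$. The invariant
$(\tr\delta)^2/\nu(\delta)$ takes finitely many values on the $\delta\in H(F)$ with a
conjugate in the support of $\varphi$. If we shrink the support at a third finite place, only
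the value $4$ remains, and then $\delta$ is central. Thus
$\tr R_\omega(\varphi)=2\varphi(1)\ne0$, and $\pi$ exists.

For $u\in S$ other than $v$, choose a genuine character $\zeta_u$ of $\Zt_u$ such that the
$\zeta_u$-component $\Theta^{\zeta_u}_{\pi_u}$ of $\Theta^\sharp_{\pi_u}$ has norm $1$. This is
possible by Lemma \ref{real} and Proposition \ref{ortho}. For $u\notin S$ choose
$\sigma_u\in W(\pi_u)$, with central character $\zeta_u$. The two members of $W(\pi_w)$ have
different central characters, so we can arrange that $\prod_u\zeta_u$ is trivial on $z$.

By Lemma \ref{pairing}, the coefficients of $\bigotimes_{u\in S}\Theta^{\zeta_u}_{\pi_u}$ on
the irreducible characters of $\prod_{u\in S}\Gt_u$ are nonnegative integers. The sum of their
squares is $1$. This function is therefore an irreducible character. It follows that
$\Theta_\tau^{\zeta_v}=a\,\Theta_\sigma$ with $\sigma$ irreducible and $|a|=1$. Both functions
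are positive at $1$, so $a=1$.
\end{proof}

The packets $W(\pi_v)$ are now defined at every place, by the same identity
$$\sum_{\sigma\in W(\pi_v)}\Theta_\sigma(\gt)
=\frac{\Delta_v(\gt)}{|2+\tr\gamma|^{1/2}}\ \Theta_{\pi_v}\Bigl(\frac{1+\gamma}2\Bigr).$$

\begin{theorem}\label{global}
An irreducible unitary genuine representation $\sigma=\bigotimes\sigma_v$ occurs in $R$ if and
only if $\sigma(z)=1$ and there is a $\pi\in\mathcal A(\omega)$ with $\sigma_v\in W(\pi_v)$ for
all $v$. In that case it occurs with multiplicity one. Two such representations agree at
almost all places if and only if they come from the same $\pi$.
\end{theorem}

\begin{proof}
The element $z$ is central and rational, so it acts trivially in $R$. Assume $\sigma(z)=1$. By
Lemma \ref{real} and Theorem \ref{local}, each scalar product in Lemma \ref{pairing} is $1$ if
$\sigma_v\in W(\pi_v)$ and $0$ otherwise. This gives the multiplicity. The last assertion
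follows from Theorem \ref{split}(c) and strong multiplicity one.
\end{proof}

Theorem \ref{goal} is proved. The members of a packet are distinguished by their central
characters, so we can also count them.

\begin{corollary}\label{count}
Let $\pi\in\mathcal A(\omega)$. Let $r$ be the number of finite places in $S$ plus the number of
places outside $S$ where $\pi_v$ is in the discrete series. If $r\ge1$, exactly $2^{r-1}$
representations in $R$ come from $\pi$. In particular every $\pi\in\mathcal A(\omega)$
contributes as soon as $D$ ramifies at a finite place.
\end{corollary}

\subsection{A classical reformulation}
Let $F=\Q$ and let $D$ be indefinite. Let $U$ be an open compact subgroup of $G(\A_f)$, together
with a continuous lifting to the cover; all sufficiently small subgroups have one. Comparing it
with the rational splitting, we obtain a lifting of the cocompact Fuchsian group
$\Gamma=G(\Q)\cap U$ to $Mp_2(\R)$. This is an automorphy factor of weight $\frac12$. Let
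$M_{k+1/2}(\Gamma)$ be the space of holomorphic forms for its $(2k+1)$-th power.

\begin{corollary}\label{classical}
One has $M_{1/2}(\Gamma)=0$. For $k\ge1$ there is an isomorphism of Hecke modules
$$M_{k+1/2}(\Gamma)\simeq\bigoplus_\pi\bigoplus_\sigma\ \sigma_f^U .$$
Here $\pi$ runs over the representations attached to the newforms of weight $2k$ and central
character $\omega$ that are supercuspidal at the primes in $S$. For each $\pi$, $\sigma$ runs
over the nonempty set of representations in $R$ that come from $\pi$ and are holomorphic at
infinity.
\end{corollary}

\begin{proof}
By strong approximation and Theorem \ref{global}, $M_{k+1/2}(\Gamma)$ is the sum of the spaces
$\sigma_f^U$ over the $\sigma$ in $R$ whose real component has lowest weight $k+\frac12$. For
$k=0$ this component is an even Weil representation, which lies in no packet. For $k\ge1$ it
lies in the packet of the discrete series of weight $2k$. At a prime $p\in S$, a twist of the
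Steinberg representation has a central character trivial on $-1$, so only supercuspidal
representations can occur. Finally, the condition $\sigma(z)=1$ can always be met by the choice
of $\sigma_p$ at one such prime.
\end{proof}

If $D$ is definite, Lemma \ref{real} shows in the same way that the forms whose real component
has dimension $r$ correspond to newforms of odd weight $2r+1$.

\subsection{Miscellaneous remarks}
The groups $\Gt(\A)$ and $Mp_2(\A)$ have the same components outside $S$, so one might expect
the spectrum of the first to embed in that of the second. In fact they have nothing in common.

\begin{corollary}\label{nojl}
Let $\sigma$ occur in $R$, and let $\sigma'$ occur in the genuine discrete spectrum of
$Mp_2(\A)$. For any choice of isomorphisms $D_v\simeq M_2(F_v)$, there are infinitely many
$v\notin S$ with $\sigma_v\not\simeq\sigma'_v$.
\end{corollary}

\begin{proof}
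Suppose that $\sigma_v\simeq\sigma'_v$ for almost all $v$, and let $\sigma$ come from $\pi$.
Almost no $\sigma'_v$ is then an even Weil representation. By \cite{Wa1} and \cite{Wa2}, there
is a cuspidal representation $\pi'$ of $PGL_2(\A)$ such that $\sigma'_v$ lies in Waldspurger's
packet for $\pi'_v$ at almost all places. A change of isomorphism $D_v\simeq M_2(F_v)$, or of
additive character, only twists the parameter of a packet by a quadratic character. Hence
$\pi_v$ is a twist of $\pi'_v$ for almost all $v$.

By Ramakrishnan's theorem \cite[Theorem 4.1.2]{Ra}, two cuspidal representations of $GL_2(\A)$
that are twists of each other at almost all places are twists of each other by a Hecke
character. Thus $\omega$ is a square, which contradicts \eqref{parity}.
\end{proof}

The parametrization depends on $\psi$ and on the character $\theta$ in the proof of Lemma
\ref{eta}. Multiplying $\theta$ by a Galois character $\mu$ replaces $\omega$ by $\omega\mu^2$
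and $\pi$ by $\pi\otimes\mu$. If $\phi_v$ is the Langlands parameter of $\pi_v$, the product
$\phi_v\otimes\theta^{-1}$ is independent of this choice. It takes its values in $SL_2(\C)$, as
a parameter for $Mp_2$ does, but it is defined on the double cover of the Weil--Deligne group
given by the class of $D_v$.

\end{document}
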